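\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}

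\title[Three intersection sizes modulo a prime power]
{Set systems with three intersection sizes\\ modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a prime power and let $L$ be a set of three residues modulo $q$.
Babai, Frankl, Kutin and \v{S}tefankovi\v{c} proved that a family of subsets
of an $n$-element set has $O(n^4)$ members if, modulo $q$, its pairwise
intersections have sizes in $L$ and its members do not. We show that the
exponent $4$ is optimal, and we determine the correct exponent for every $q$
and $L$. Consequently, the Frankl--Wilson bound $O(n^{|L|})$ holds for all
sets $L$ of residues modulo an integer $q\geq2$ if and only if $q$ is prime
or $q=4$. The main step is the construction of a design on the planes of a
point set defined over a tower of finite fields.
\end{abstract}

\maketitle

\section{Introduction}

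Let $q\geq2$ be an integer and let $L\subseteq\{0,1,\ldots,q-1\}$. We call a
family $\mathcal F$ of finite sets an \emph{$L$-system modulo $q$} if
$|A|\notin L\pmod q$ for every $A\in\mathcal F$, while
$|A\cap B|\in L\pmod q$ for all distinct $A,B\in\mathcal F$. Such families
are also called $L$-avoiding and $L$-intersecting. Put
\[
 m_q(n,L)\coloneqq\max\bigl\{|\mathcal F|:
 \mathcal F\subseteq2^{\{1,\ldots,n\}}
 \text{ is an $L$-system modulo $q$}\bigr\}.
\]
We are interested in the growth of this function when $q$ and $L$ are fixed.

Write $s=|L|$. For prime $q$, the theorem of Frankl and Wilson~\cite{FW}, in
the nonuniform form of Deza, Frankl and Singhi~\cite{DFS}, gives
\begin{equation}\label{eq:FW}
 m_q(n,L)=O(n^{s}).
\end{equation}
Frankl and Wilson asked whether their theorem extends to composite moduli.
Frankl~\cite{frankl} found counterexamples for $q=6$ and for squares of large
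primes, and Grolmusz~\cite{grolmusz} showed that there is no polynomial bound
when $q$ has two distinct prime factors. For prime powers $q$, Babai, Frankl,
Kutin and \v{S}tefankovi\v{c}~\cite{BFKS} proved that
\begin{equation}\label{eq:BFKS}
 m_q(n,L)=O\bigl(n^{2^{s-1}}\bigr).
\end{equation}
They showed that $2^{s-1}$ is the limit of their method, but suspected that
it is in general far from the truth; see~\cite[Section~10]{BFKS}
and~\cite[Section~2]{XY}. In the other direction, Kutin~\cite{kutin}
constructed systems of size $n^{s+\Omega(s^{1-\epsilon})}$ for suitable large
$s$ and prime powers $q$.

The exponents in~\eqref{eq:FW} and~\eqref{eq:BFKS} first differ at $s=3$. We
know of no earlier construction with three residues modulo a prime power
that exceeds the order $n^3$. Our main result settles this case.

\begin{thm}\label{thm:main}
Let $q=p^\alpha\geq4$ be a power of a prime $p$, and let
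$L\subseteq\{0,\ldots,q-1\}$ have three elements. Let $u$ and $w$ be the
smallest and the largest $p$-adic valuation of a difference of two distinct
elements of $L$. Then $m_q(n,L)=n^{d+o(1)}$, where
\[
 d=\begin{cases}
  4,&\text{if $u<w$ and $(p,w)\neq(2,\alpha-1)$},\\
  1,&\text{if $p=3$ and $u=\alpha-1$},\\
  3,&\text{otherwise}.
 \end{cases}
\]
In particular, the exponent in~\eqref{eq:BFKS} is optimal for $s=3$.
\end{thm}

For example, $d=4$ for $L=\{0,1,2\}$ modulo $8$ and for $L=\{0,1,3\}$
modulo $9$. The upper bounds in Theorem~\ref{thm:main} follow from the method
of~\cite{BFKS} and are derived in Appendix~\ref{sec:upper}. For prime $q$,
the exponent $3$ was obtained by Rakhmonov and Yip~\cite{RY}, in the language
of matrices and with no $o(1)$ term, in answer to a question of Bukh.

Theorem~\ref{thm:main} also answers the question of Frankl and Wilson for
every modulus, as far as the order of magnitude is concerned.

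\begin{cor}\label{cor:moduli}
Let $q\geq2$. The bound $m_q(n,L)=O(n^{|L|})$ holds for every $L$ if and only
if $q$ is prime or $q=4$. For every other $q$, it fails for some
three-element set $L$.
\end{cor}

We do not decide whether~\eqref{eq:BFKS} has the right exponent for $s\geq4$,
and we do not know whether the $o(1)$ term can be removed when $d=4$.

\subsection*{Outline of the proof}
An \emph{intersection structure of strength $t$} is a pair $(X,\cC)$, where
$X$ is a finite set, $\cC\subseteq2^X$ is closed under intersection, and every
subset of $X$ of size at most $t$ lies in a member of $\cC$. Such structures
arise in F\"uredi's work~\cite{furedi} on the nonmodular problem. The main
task is to construct one of strength $3$ in which, modulo $q$, all members of
$\cC$ have sizes in $L$ and $X$ does not.

After fixing parameters in Section~\ref{sec:parameters}, we construct in
Section~\ref{sec:geometry} a point set whose flats of dimension at most two
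have permitted sizes. Its three-dimensional flats, or planes, need not. In
Section~\ref{sec:design} we find a multiset of flats of permitted size that
covers every plane equally often, with multiplicity a power of the
characteristic. This is an integer linear problem, which we solve separately
at $p$ and away from $p$. In Section~\ref{sec:spreading} we reduce the
multiplicity to one and obtain the structure.

Section~\ref{sec:transfer} converts a structure of strength $t$ into
$L$-systems of size $n^{t+1-o(1)}$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:moduli} are deduced in Section~\ref{sec:proof}.

\subsection*{Notation}
We write $v$ for the $p$-adic valuation and $\Z_{(p)}$ for the ring of
rationals with denominator prime to $p$. For integers $\lambda\geq1$ and
$i,j\geq0$, put $[j]_\lambda\coloneqq1+\lambda+\cdots+\lambda^{j-1}$. The
Gaussian binomial coefficient is
\begin{equation}\label{eq:gauss}
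 \binom ji_{\!\lambda}
 =\prod_{l=0}^{i-1}\frac{[j]_\lambda-[l]_\lambda}{[i]_\lambda-[l]_\lambda}.
\end{equation}
For a subset $A$ of a linearly ordered set, put
$A_{<j}\coloneqq\{i\in A:i<j\}$, and define $A_{\leq j}$ and $A_{>j}$
similarly. Standard basis vectors are denoted by $\ve_i$, and $\mathbf1_A$ is
the characteristic vector of $A$. Asymptotic notation refers to $n\to\infty$
with $q$ and $L$ fixed.

\section{Choice of parameters}\label{sec:parameters}

Sections~\ref{sec:parameters}--\ref{sec:spreading} are devoted to the
following statement.

\begin{prop}\label{prop:structure}
Let $P$ be a power of a prime $p$, let $h$ be a multiple of $p$ that is not
divisible by $P$, and let $\kappa$ be a multiple of $P/p$. Then there is an
intersection structure $(X,\cC)$ of strength $3$ such that
\[
 |X|\equiv\kappa\pmod P,\qquad
 |C|\in\{0,1,h\}\pmod P\quad\text{for every $C\in\cC$.}
\]
\end{prop}

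Note that $P\geq p^2$. By Dirichlet's theorem, there is a prime
$r\equiv h-1\pmod P$, and $r\neq p$. Only the residue of $h$ matters, so we
assume that $h=r+1=[2]_r$. Put
\[
 e\coloneqq p^{v(h)},\qquad
 E\coloneqq\{z\in\Z:z\equiv0\text{ or }1\pmod e\},
\]
so that $p\leq e<P$. An integer is \emph{allowed} if it is congruent to $0$,
$1$ or $h$ modulo $P$. All allowed integers, as well as $\kappa$, lie in $E$.

\begin{lemma}\label{lem:parameters}
The following hold.
\begin{enumerate}[label=\arabic*)]
\item $v([2i]_r)=v(h)+v(i)$ for every $i\geq1$.
\item We have $r^{2P}\equiv1$ and $[j+2P]_r\equiv[j]_r\pmod P$. The residues
of the numbers $[j]_r$ modulo $P$ are exactly the residues of the elements
of~$E$.
\item There are $a\in\{1,\ldots,2P\}$ and $\eta\in\{0,1\}$ such that, with
$\tau\coloneqq[a]_r-\eta$,
\begin{align*}
 r^a&\equiv-1\pmod P,&\eta&=1,&v(\tau)&=v(h)&&\text{if $p$ is odd},\\
 r^a&\equiv1\pmod P,&\eta&=0,&\tau&\equiv P/2\pmod P&&\text{if $p=2$}.
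\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:parameters}]
We have $r^2\equiv1\pmod p$, and $r^2\equiv1\pmod8$ if $p=2$. Lifting the
exponent gives $v(r^{2i}-1)=v(r^2-1)+v(i)$. Since
$[2i]_r=h(r^{2i}-1)/(r^2-1)$, this proves~1).

The congruences in~2) follow from~1) and the identities
\[
 r^j-1=(r-1)[j]_r,\qquad[j+2i]_r-[j]_r=r^j[2i]_r.
\]
For the same reason, the numbers $[2i]_r$ with $0\leq i<P/e$ are pairwise
incongruent modulo $P$. Every $[2i]_r$ is a multiple of $e$, so these numbers
represent all multiples of $e$. The numbers $[2i+1]_r=1+r[2i]_r$ then
represent all elements of $1+e\Z$.

If $p$ is odd, take $a=P$ and $\eta=1$. Since $r\equiv-1\pmod p$, we have
$r^P\equiv-1\pmod P$. Hence $(r-1)\tau=r^P-r\equiv-h\pmod P$, and $r-1$ is
prime to $p$. If $p=2$, take $\eta=0$ and use~2) to choose $a$ with
$[a]_r\equiv P/2\pmod P$. As $r-1$ is even, $r^a-1=(r-1)[a]_r$ is divisible
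by $P$.
\end{proof}

Define the affine maps
\[
 f(z)\coloneqq rz+1,\qquad g(z)\coloneqq r^az+\eta.
\]
Each permutes the residues of $E$ modulo $P$, sends $0$ into $\{0,1\}$, and
sends $1$ to an allowed integer. The $a$-fold iterate of $f$ satisfies
\begin{equation}\label{eq:swap}
 f^a(z)=g(z)+\tau.
\end{equation}

\section{The geometric construction}\label{sec:geometry}

Our point set is an iterated cone over a tower of fields. Cones of this kind
are used in~\cite[Lemma~6.2]{RY} to act on the size of a planar point set by
affine maps. Here the maps are $f$ and $g$, and we keep track of flats of all
dimensions.

\subsection{A tower of cones}
Let $I$ be a linearly ordered set consisting of an initial interval $H$ of
$M$ indices, followed by $24P$ intervals of $a+1$ indices each, which we call
\emph{segments}. The last index of each segment is \emph{special}, and all
other indices of $I$ are \emph{ordinary}. The integer $M$ is chosen below, and
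we regard the segments as fixed while $M$ varies.

Let $K_1\subset\cdots\subset K_{24P+1}=\F$ be finite fields with $K_1=\F_r$
and $[K_{i+1}:K_i]=2P+1$. For $j\in I$, define an additive subgroup
$U_j\subseteq\F$ as follows. If $j\in H$, then $U_j\coloneqq\F_r$. If $j$ is
an ordinary index of the $i$th segment, then $U_j\coloneqq K_i$. If $j$ is the
special index of the $i$th segment, then $U_j$ is an $a$-dimensional
$K_i$-subspace of $K_{i+1}$. Each $U_j$ is a vector space over a field
containing all the earlier subgroups, so
\begin{equation}\label{eq:tower}
 \xi U_j=U_j\qquad\text{whenever $i<j$ and $\xi\in U_i\setminus\{0\}$.}
\end{equation}
Put $\lambda_j\coloneqq|U_j|$. By Lemma~\ref{lem:parameters}, modulo $P$ we
have $\lambda_j\equiv r$ for ordinary $j$ and $\lambda_j\equiv r^a$ for
special $j$. Put $\eta_j\coloneqq1$ for ordinary $j$ and
$\eta_j\coloneqq\eta$ for special $j$.

The \emph{pivot} of a nonzero vector in $\F^I$ is the position of its first
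nonzero coordinate. Define
\[
 \bS\coloneqq\Bigl\{\ve_i+\sum_{j>i}\xi_j\ve_j:i\in I,\ \xi_j\in U_j\Bigr\},
\]
and let $\bS^+$ consist of the vectors of $\bS$ whose pivot $i$ has
$\eta_i=1$. A \emph{flat} is a subspace of $\F^I$ spanned by a subset of
$\bS$, and a \emph{plane} is a flat of dimension three. The \emph{size} of a
flat $F$ is $|F\cap\bS^+|$. Its \emph{type} is the set of pivots of its
nonzero vectors, which has $\dim F$ elements.

\subsection{Counting flats}
By~\eqref{eq:tower}, the upper unitriangular matrices whose $(i,j)$ entry lies
in $U_j$ for all $i<j$ form a group $\mathcal U$. Acting on row vectors, it
preserves $\bS$ and pivots. For $A,B\subseteq I$, put
$V_B\coloneqq\Span\{\ve_i:i\in B\}$ and
\begin{equation}\label{eq:nu}
 \nu(A,B)\coloneqq
 \begin{cases}
  \prod_{j\in B\setminus A}\lambda_j^{|A_{<j}|},&\text{if }A\subseteq B,\\
  0,&\text{otherwise}.
 \end{cases}
\end{equation}

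\begin{lemma}\label{lem:flats}
The flats of type $B$ form the $\mathcal U$-orbit of $V_B$. Each of them
contains exactly $\nu(A,B)$ flats of type $A$, and has size
\[
 x(B)\coloneqq\sum_{i\in B}\eta_i\prod_{j\in B_{>i}}\lambda_j.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flats}]
We show by induction on the dimension that every flat lies in the orbit of
some $V_B$. It is enough to consider the span of $V_B$ and a vector
$\vv\in\bS\setminus V_B$. Replace the coordinates of $\vv$ in $B$ by zero and
divide by the first remaining nonzero coordinate. By~\eqref{eq:tower}, the
result $\vv'$ lies in $\bS$, and its pivot $i$ is not in $B$. The matrix
obtained from the identity by replacing row $i$ with $\vv'$ belongs to
$\mathcal U$, and it maps $V_{B\cup\{i\}}$ onto the span of $V_B$ and $\vv$.
Since $\mathcal U$ preserves types, the first assertion follows.

In particular, a flat of type $A$ has an echelon basis contained in $\bS$. By
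\eqref{eq:tower}, clearing the pivot columns keeps the basis in $\bS$. Thus
the flats of type $A$ in $V_B$ correspond bijectively to the reduced echelon
bases
\[
 \ve_i+\sum_{j\in(B\setminus A)_{>i}}\xi_{ij}\ve_j\qquad(i\in A),
\]
with $\xi_{ij}\in U_j$ and $A\subseteq B$. There are $\nu(A,B)$ of these.
Taking $|A|=1$ gives the size.
\end{proof}

We call $B$, and any flat of type $B$, \emph{allowed} if $x(B)$ is allowed.
Modulo $P$, the number $x(B)$ is obtained from $0$ by running through $B$ in
increasing order, applying $f$ at ordinary indices and $g$ at special ones.
Hence $x(B)\in E$ for all $B$, and
\begin{equation}\label{eq:lines}
 \text{every flat of dimension at most two is allowed.}
\end{equation}
Moreover, for each $T\subseteq I\setminus H$ we have
\begin{equation}\label{eq:head}
 x(B\cup T)=\psi_T\bigl([\,|B|\,]_r\bigr)\qquad(B\subseteq H),
\end{equation}
where $\psi_T$ is an affine map that does not depend on $M$, has leading
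coefficient a power of $r$, and permutes the residues of $E$ modulo $P$. By
Lemma~\ref{lem:parameters}, the left-hand side therefore takes every residue
of $E$ as $|B|$ runs through $2P$ consecutive integers.

From now on, $M\geq2P+5$ is sufficiently large in terms of $P$ and $r$, and is
chosen so that
\begin{equation}\label{eq:total}
 |\bS^+|=x(I)\equiv\kappa\pmod P.
\end{equation}

\section{A design on the planes}\label{sec:design}

A \emph{block} is an allowed flat of dimension at least three.

\begin{prop}\label{prop:design}
There is a finite multiset of blocks such that every plane is contained in
the same number of its members, and this number is a power of $r$.
\end{prop}

As in the work of Graver and Jurkat~\cite{GJ} and Wilson~\cite{wilson73} on
integral designs, we first allow negative multiplicities.

\subsection{Twisted polynomials}
In this subsection, $J$ is any finite linearly ordered set, the \emph{twists}
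$\lambda_j$ $(j\in J)$ are any powers of $r$, possibly $1$, and $\nu$ is
defined by~\eqref{eq:nu}. Let $G$ be a $\Z[1/r]$-module. Since $\nu$ is
unitriangular with respect to inclusion, every function $\Phi:2^J\to G$ has a
unique expansion
\begin{equation}\label{eq:expansion}
 \Phi(B)=\sum_{A\subseteq J}\nu(A,B)\phi_A,
\end{equation}
and $\phi_A$ is an integer combination of the values $\Phi(B)$ with
$B\subseteq A$. We say that $\Phi$ has \emph{degree at most $t$} if $\phi_A=0$
whenever $|A|>t$. When all twists are $1$, this is the usual degree of a
multilinear polynomial.

\begin{lemma}\label{lem:restriction}
Let $\Phi$ have degree at most $t$, let $J'\subseteq J$, and let
$B_0\subseteq J\setminus J'$. Then $B\mapsto\Phi(B\cup B_0)$ has degree at
most $t$ on $2^{J'}$, with the same twists.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:restriction}]
For $D=\{d_1<\cdots<d_{t+1}\}\subseteq J$ and $B\subseteq J\setminus D$, put
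\[
 \nabla_D\Phi(B)\coloneqq\sum_{D'\subseteq D}
 \Bigl(\prod_{i:\,d_i\notin D'}\bigl(-\lambda_{d_i}^{\,i-1}\bigr)\Bigr)
 \Phi(B\cup D').
\]
We claim that $\Phi$ has degree at most $t$ if and only if $\nabla_D\Phi=0$
for all such $D$. This condition passes to the function in the statement, so
the claim suffices.

Let $|A|\leq t$, and let $i$ be the least index with $|A_{\leq d_i}|<i$. Then
$d_i\notin A$ and $|A_{<d_i}|=i-1$. Adding $d_i$ to a set therefore multiplies
$\nu(A,\cdot)$ by $\lambda_{d_i}^{i-1}$, and the terms of
$\nabla_D\nu(A,\cdot)$ cancel in pairs. Conversely, suppose that
$\nabla_D\Phi=0$ for all $D$, and subtract from $\Phi$ the terms
of~\eqref{eq:expansion} with $|A|\leq t$. The difference vanishes on sets of
size at most $t$ and is annihilated by every $\nabla_D$. By induction on
$|B|$, it vanishes on every set $B$.
\end{proof}

\begin{lemma}\label{lem:layers}
Suppose that all twists are equal to $\lambda$. Let $t\geq0$ and
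$0\leq t'\leq t+1$, and let $j_0,\ldots,j_t$ be integers between $t'$ and
$|J|-t'$ such that multiplication by
\[
 \Delta\coloneqq\det\biggl(\binom{j_k}{i}_{\!\lambda}\biggr)_{0\leq k,i\leq t}
 =\prod_{0\leq i<k\leq t}
 \frac{[j_k]_\lambda-[j_i]_\lambda}{[k]_\lambda-[i]_\lambda}
\]
is injective on $G$. If $\Phi$ has degree at most $t'$ and vanishes on all
sets of sizes $j_0,\ldots,j_t$, then $\phi_A$ depends only on $|A|$. If in
addition $t'\leq t$, then $\Phi=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
The formula for $\Delta$ follows from~\eqref{eq:gauss} and the Vandermonde
determinant. We also use the standard identity
\begin{equation}\label{eq:schubert}
 \sum_{|A|=i}\nu(A,B)=\binom{|B|}{i}_{\!\lambda}.
\end{equation}

We argue by induction on $t'$, and first show that $\Phi(B)$ depends only on
$|B|$. This is clear if $t'=0$. Otherwise, let $i<i'$ be consecutive elements
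of $J$. For $B\subseteq J\setminus\{i,i'\}$,
\[
 \lambda^{-|B_{>i}|}\bigl(\Phi(B\cup\{i\})-\Phi(B\cup\{i'\})\bigr)
 =\sum_{A\subseteq B}\nu(A,B)\,\lambda^{-|A_{>i}|}
 \bigl(\phi_{A\cup\{i\}}-\phi_{A\cup\{i'\}}\bigr).
\]
This function of $B$ has degree at most $t'-1\leq t$ and vanishes on the sets
of sizes $j_0-1,\ldots,j_t-1$. Lowering all the $j_k$ by one changes $\Delta$
by a power of $\lambda$, so the function is zero by induction. Thus $\Phi$ is
invariant under adjacent transpositions, as required.

A function of $|B|$ can be written as $\sum_i\binom{|B|}i_\lambda c_i$ with
$c_i\in G$. By~\eqref{eq:schubert} and the uniqueness
of~\eqref{eq:expansion}, we get $\phi_A=c_{|A|}$. If $t'\leq t$, then $c_i=0$
for $i>t$, and Cramer's rule gives $\Delta c_i=0$ for $i\leq t$.
\end{proof}

\subsection{A signed design}
We return to the set $I$ and the twists of Section~\ref{sec:geometry}.

\begin{lemma}\label{lem:signed}
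There are numbers $\gamma_B\in\Z[1/r]$, indexed by the allowed sets
$B\subseteq I$, such that
\[
 \sum_B\gamma_B\,\nu(A,B)=\nu(A,I)
 \qquad\text{for every $A\subseteq I$ with $|A|=3$.}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Let $G$ be the $\Z[1/r]$-module with generators $\phi_A$, for $|A|=3$, and
relations $\Phi(B)=0$, for allowed $B$, where
\[
 \Phi(B)\coloneqq\sum_{|A|=3}\nu(A,B)\phi_A.
\]
The lemma asserts that $\Phi(I)=0$. It suffices to prove this in
$G\otimes\Z[1/p]$ and in $G\otimes\Z_{(p)}$, since $\Phi(I)$ is then
annihilated by two coprime integers.

\smallskip
\emph{Step 1: away from $p$.} We work in $G\otimes\Z[1/p]$. Apply
Lemma~\ref{lem:restriction} with $J'$ the set of special indices and $B_0$ the
set of ordinary ones. A function of degree at most three is an integer
combination of its values on sets of size at most three. Hence $\Phi(I)$ is an
integer combination of values $\Phi(B)$, where $B$ contains all ordinary
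indices and at most three special ones. Fix such a set $B$. We show that
$\Phi(B)=0$.

There is a set $J$ of $6P$ consecutive segments whose special indices are not
in $B$. For $Y\subseteq J$, let $B_Y$ be obtained from $B$ by replacing, in
each segment of $Y$, the $a$ ordinary indices with the special index. In the
$i$th segment, the product of the twists of the ordinary indices and the twist
of the special index are both $|K_i|^a$. So $\nu(A,B_Y)$ depends only on which
of the at most three segments meeting $A$ belong to $Y$. Consequently, for any
$Y_0\subseteq J$, the function
\[
 \Psi(Y)\coloneqq\Phi(B_{Y\mathbin{\triangle}Y_0})
\]
has degree at most three on $2^J$, with all twists equal to $1$.

For a segment $i\in J$, let $\mu_i$ be the product of the twists of the
elements of $B$ that come after it. By~\eqref{eq:swap},
\[
 x(B_Y)\equiv x(B)-\tau\sum_{i\in Y}\mu_i\pmod P.
\]
Since $r^a\equiv\pm1\pmod P$, there is an integer $\mu$ prime to $p$ with
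$\mu_i\equiv\pm\mu\pmod P$ for all $i\in J$. Let $Y_0$ be the set of $i$ with
$\mu_i\not\equiv\mu\pmod P$. Then
\[
 x(B_{Y\mathbin{\triangle}Y_0})\equiv x(B_{Y_0})-\tau\mu|Y|\pmod P.
\]
The coset $x(B)+\tau\Z+P\Z$ contains $x(B_{Y_0})$, and it also contains $0$ or
$1$. For odd $p$, this is because $x(B)\in E$ and $v(\tau)=v(e)$. For $p=2$,
the map $g$ is the identity modulo $P$, so $x(B)\equiv x(I)\equiv\kappa$,
which is a multiple of $\tau$ modulo $P$.

It follows that $\Psi(Y)=0$ whenever $|Y|$ lies in a certain residue class
modulo $P$. Choose $j_0\in\{3,\ldots,P+2\}$ in this class and put
$j_k=j_0+kP$. Lemma~\ref{lem:layers} applies with $t=t'=3$ and $\Delta=P^6$,
so $\Psi=0$. In particular, $\Phi(B)=\Psi(Y_0)=0$.

\smallskip
\emph{Step 2: at $p$.} We now work in $G\otimes\Z_{(p)}$. The subsets of $H$
of sizes $2P$, $2P+1$ and $2P+2$ are allowed. For these sizes, $\Delta$ is a
power of $r$. By Lemma~\ref{lem:layers} with $t=2$ and $t'=3$, all $\phi_A$
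with $A\subseteq H$ and $|A|=3$ have a common value $c$. Define
\[
 \beta(z)\coloneqq\frac{z(z-1)(z-h)}{r^3h\,[3]_r}.
\]
By~\eqref{eq:gauss}, $\beta([j]_r)=\binom j3_r$, and so
\begin{equation}\label{eq:onhead}
 \Phi(B)=\beta(x(B))\,c\qquad(B\subseteq H).
\end{equation}
The denominator of $\beta$ has valuation $v(e)$, since $[3]_r=1+rh$. Hence
$\beta$ maps $E$ into $\Z_{(p)}$. For $j=2P/e+1$, Lemma~\ref{lem:parameters}
gives $v([j]_r-1)=v(P)$. Thus $[j]_r$ is allowed and
$v(\beta([j]_r))=v(P/e)$, and~\eqref{eq:onhead} yields $(P/e)c=0$. Therefore
\begin{equation}\label{eq:kill}
 \beta(z)\,c=0\qquad\text{whenever $P$ divides $z(z-1)(z-h)$.}
\end{equation}

For $k\leq3$, the number $x(B)^k$ counts the $k$-tuples in $V_B\cap\bS^+$.
Group these tuples according to the flat that they span. The number of tuples
spanning a given flat depends only on its type, so Lemma~\ref{lem:flats} shows
that $B\mapsto x(B)^k$ has degree at most $k$. Hence
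$B\mapsto\beta(x(B))$ has degree at most three. Its values lie in $\Z_{(p)}$,
and so do its coefficients. It follows that
\[
 \Theta(B)\coloneqq\Phi(B)-\beta(x(B))\,c
\]
has degree at most three. It vanishes on allowed sets by~\eqref{eq:kill}. By
\eqref{eq:onhead}, its coefficients at all subsets $A\subseteq H$ are zero.

Put $T=I\setminus H$. For $B\subseteq H$, the number $\nu(A,B\cup T)$ is
$\nu(A\cap H,B)$ times a factor independent of $B$. Every $A$ with a nonzero
coefficient in $\Theta$ has $|A\cap H|\leq2$, so $B\mapsto\Theta(B\cup T)$ has
degree at most two on $2^H$. By~\eqref{eq:head}, it vanishes on the sets of
sizes $j_0,j_1,j_2\in\{3,\ldots,2P+2\}$, chosen so that the numbers
$\psi_T([j_k]_r)$ are congruent to $0,1,h$ modulo $P$. The three differences
between the numbers $[j_k]_r$ have valuations $0$, $0$ and $v(h)$, and the
denominator in the formula for $\Delta$ is $rh$. Thus $\Delta$ is prime to
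$p$, and Lemma~\ref{lem:layers} with $t=t'=2$ gives $\Theta(I)=0$.

Finally, by~\eqref{eq:total}, $P/p$ divides $x(I)$ and $p$ divides $x(I)-h$.
So~\eqref{eq:kill} gives $\Phi(I)=\beta(x(I))\,c=0$.
\end{proof}

\subsection{Positive multiplicities}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Consider the rational weightings of the blocks in which the blocks through
each plane have total weight $1$; we call them \emph{solutions}. By
Lemma~\ref{lem:flats} and double counting, a plane of type $A\subseteq B$ is
contained in exactly
\begin{equation}\label{eq:above}
 \frac{\nu(A,B)\,\nu(B,I)}{\nu(A,I)}
 =\prod_{l\in I\setminus B}\lambda_l^{|(B\setminus A)_{<l}|}
\end{equation}
flats of type $B$. Giving each block of type $B$ the weight
$\gamma_B/\nu(B,I)$, with $\gamma_B$ as in Lemma~\ref{lem:signed}, therefore
defines a solution with values in $\Z[1/r]$. Solutions with values in
$\Z[1/r]$ are then dense among all solutions, because the homogeneous system
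has a basis of integer solutions. It suffices to find one solution in which
all weights are positive. Indeed, a nearby solution with values in $\Z[1/r]$
is then positive, and multiplying it by a power of $r$ gives the required
multiplicities.

A flat of type $B$ has \emph{height} $|B\cap H|$ and \emph{tail}
$B\setminus H$. By~\eqref{eq:head}, these determine whether it is allowed.
Take a plane with tail $T'$ and height $i'=3-|T'|$. By~\eqref{eq:above}
and~\eqref{eq:schubert}, the number of flats of height $j$ and tail $T$
containing it is
\[
 \Lambda(T';j,T)\coloneqq\binom{M-i'}{j-i'}_{\!r}
 \prod_{l\in I\setminus(H\cup T)}
 \lambda_l^{\,j-i'+|(T\setminus T')_{<l}|}
\]
if $T'\subseteq T$ and $j\geq i'$. Otherwise there are none, and we put
$\Lambda(T';j,T)\coloneqq0$.

For each $T\subseteq I\setminus H$ with $|T|\leq3$, choose
$j_T\in\{3,\ldots,2P+2\}$ such that the flats of height $j_T$ and tail $T$ are
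blocks. Let $\mathbf R$ be the square matrix, indexed by these sets, with
entries
\[
 \mathbf R_{T',T}\coloneqq\frac{\Lambda(T';j_T,T)}{\Lambda(T;j_T,T)}.
\]
Its order does not depend on $M$, and its diagonal entries are $1$. Suppose
that $T'\subsetneq T$, and put $i=3-|T|$. Then
$|(T\setminus T')_{<l}|\leq i'-i$ for all $l$, and hence
\[
 0\leq\mathbf R_{T',T}
 \leq\binom{M-i'}{j_T-i'}_{\!r}\bigg/\binom{M-i}{j_T-i}_{\!r}
 =\prod_{l=i}^{i'-1}\frac{[j_T-l]_r}{[M-l]_r}
 \leq\frac{[2P+2]_r}{[M-2]_r}.
\]
All other entries are zero, so $\mathbf R$ tends to the identity as
$M\to\infty$. Since $M$ is large, $\mathbf R$ is invertible and
$\mathbf R^{-1}\mathbf1$ has positive entries, where $\mathbf1$ is the
all-ones vector.

The number of blocks through a plane depends only on its tail $T'$; denote it
by $\mathbf n_{T'}$. For a small rational $\epsilon>0$, the vector
$\mathbf z\coloneqq\mathbf R^{-1}(\mathbf1-\epsilon\mathbf n)$ has positive
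entries. Give every block the weight $\epsilon$, and for each $T$ add
$\mathbf z_T/\Lambda(T;j_T,T)$ to the weight of every block of height $j_T$
and tail $T$. This is a positive solution.
\end{proof}

\section{Spreading the blocks}\label{sec:spreading}

Wilson's block spreading construction~\cite{wilson75}, extended to higher
strength by Blanchard~\cite{blanchard}, turns a design of prime power index
into a group divisible design of index one. We need a version that respects
the linear dependencies in $\bS$.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $\mathcal B$ be the multiset from Proposition~\ref{prop:design}, and let
$\cY$ be the set of planes. Choose a large finite extension $K$ of $\F$ with
$|K|\equiv1\pmod P$ and $|K|>|\cY|$. After repeating all members of
$\mathcal B$ equally often, we may assume that every plane lies in exactly
$|K|$ of them. Different copies of a block count as different members. For
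each $Y\in\cY$, fix a bijection $\sigma_Y$ from the members containing $Y$
to $K$.

Write $F_K$ for the span of a flat $F$ in $K^I$; then
$\bS\cap F_K=\bS\cap F$. A vector space over $K$ is not a union of $|\cY|$
proper subspaces. Hence, for each plane $Y$, there is a vector $\vy_Y\in Y_K$
that lies in no $Y'_K$ with $Y'\in\cY\setminus\{Y\}$. Put
$W\coloneqq K^{\cY}$. For $F\in\mathcal B$ and a plane $Y\subseteq F$, define
the affine spaces
\begin{align*}
 \cH_{F,Y}&\coloneqq\{\theta\in\Hom_K(Y_K,W):
   \text{the $Y$-coordinate of $\theta(\vy_Y)$ is $\sigma_Y(F)$}\},\\
 \cH_F&\coloneqq\{\theta\in\Hom_K(F_K,W):
   \theta|_{Y_K}\in\cH_{F,Y}\text{ for every plane }Y\subseteq F\}.
\end{align*}
For fixed $Y$, the sets $\cH_{F,Y}$ partition $\Hom_K(Y_K,W)$ into parallel
hyperplanes.

Each restriction map $\cH_F\to\cH_{F,Y}$ is surjective. Indeed, for every
other plane $Y'\subseteq F$ we have $\vy_{Y'}\notin Y_K$, so the
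$Y'$-coordinate of a map on $Y_K$ can be extended to $F_K$ with any prescribed
value at $\vy_{Y'}$. For fixed $F$, the kernels of the linear parts of these
restriction maps thus have equal dimension. There are at most $|\cY|$ of them,
so they have a common complement, which can be built one vector at a time. A
translate of this complement is an affine subspace $\cH'_F\subseteq\cH_F$ that
restricts bijectively onto every $\cH_{F,Y}$. We conclude that
\begin{equation}\label{eq:unique}
 \begin{gathered}
 \text{for every plane $Y$, every linear map $Y_K\to W$ is the restriction}\\
 \text{of $\theta$ for exactly one pair $(F,\theta)$ with
 $Y\subseteq F\in\mathcal B$ and $\theta\in\cH'_F$.}
 \end{gathered}
\end{equation}

Let $X\coloneqq\bS^+\times W\subseteq K^I\oplus W$. By~\eqref{eq:total},
$|X|\equiv\kappa\pmod P$. For a $K$-subspace $Z\subseteq K^I\oplus W$, let
$\operatorname{fl}(Z)$ be the flat spanned by the vectors of $\bS$ that lie in
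the projection of $Z$ to $K^I$. Then
\begin{equation}\label{eq:fibres}
 |X\cap Z|=|Z\cap W|\cdot|\operatorname{fl}(Z)\cap\bS^+|
 \equiv|\operatorname{fl}(Z)\cap\bS^+|\pmod P.
\end{equation}
Let $\cC$ consist of the sets $X\cap Z$, where $Z$ is of one of two kinds:
\begin{enumerate}[label=\arabic*)]
\item $\dim\operatorname{fl}(Z)\leq2$;
\item $Z$ is the graph of a map $\theta\in\cH'_F$ with $F\in\mathcal B$, in
which case $\operatorname{fl}(Z)=F$.
\end{enumerate}
By~\eqref{eq:lines} and~\eqref{eq:fibres}, every member of $\cC$ has allowed
cardinality. A subspace of a space of the first kind is again of the first
kind. By~\eqref{eq:unique}, so is the intersection of two distinct graphs.
Hence $\cC$ is closed under intersection.

Finally, take at most three elements of $X$. If their projections to $K^I$
span a space of dimension at most two, then their span is of the first kind.
Otherwise it is the graph of a linear map $Y_K\to W$ for some plane $Y$, and
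by~\eqref{eq:unique} it lies in a graph of the second kind. Thus $(X,\cC)$ has
strength $3$.
\end{proof}

\section{From intersection structures to set systems}\label{sec:transfer}

\begin{prop}\label{prop:transfer}
Let $(X,\cC)$ be an intersection structure of strength $d-1\geq0$. Suppose
that, modulo $q$, we have $|X|\notin L$ and $|C|\in L$ for all $C\in\cC$. Then
$m_q(n,L)\geq n^{d-o(1)}$.
\end{prop}

In the nonmodular problem, the exponent that a structure supports can be
smaller, and is governed by almost entropic matroids; see Kupavskii and
Terekhov~\cite{KT}. The difference is that, modulo $q$, points may be given
negative multiplicities.

\subsection{Models}
The \emph{cost} of a symmetric integer matrix $\M$ indexed by a finite set
$\Omega$ is the least number of terms in a representation
\begin{equation}\label{eq:cost}
 \M=\sum_ia_i\mathbf1_{\Omega_i}\mathbf1_{\Omega_i}^{\mathsf T},
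 \qquad a_i\in\Z,\quad\Omega_i\subseteq\Omega.
\end{equation}
Using sets of size one and two, we see that the cost is at most $|\Omega|^2$.
It is subadditive, and it is submultiplicative under Kronecker products.

Let $\cA$ be a family of subsets of a finite set $\Sigma$. A \emph{model} of
$\cA$ consists of a finite set $\Omega$ with $|\Omega|\geq2$ and a symmetric
map $\Gamma:\Omega\times\Omega\to2^\Sigma$ that equals $\Sigma$ on the
diagonal and takes values in $\cA$ off the diagonal. For $\vv\in\Sigma$, let
$\bE_{\vv}$ be the $0$--$1$ matrix recording whether
$\vv\in\Gamma(\omega,\omega')$. We say that $\cA$ is \emph{realizable} if, for
every $\epsilon>0$, it has a model in which every $\bE_{\vv}$ has cost at most
$|\Omega|^{1/d+\epsilon}$. Our aim is to show that $\cC$ is realizable.

Put $V\coloneqq\Q^X$. Since $X\notin\cC$, we have $\dim V\geq d$. Call a
subspace $Z\subseteq V$ \emph{good} if $\{x\in X:\ve_x\in Z\}\in\cC$.

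\begin{lemma}\label{lem:good}
Every subspace $Z\subseteq V$ of dimension at most $d-1$ lies in a good
subspace.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Start with $A=\varnothing$. Let $C$ be the smallest member of $\cC$ containing
$A$. If $Z+\Q^C$ contains some $\ve_x$ with $x\notin C$, add $x$ to $A$ and
repeat. Each step lowers the dimension of the image of $Z$ in $V/\Q^C$. So
$|A|\leq d-1$ throughout, and $C$ always exists. When the process stops,
$Z+\Q^C$ is good.
\end{proof}

\subsection{Removing one subspace at a time}
A \emph{configuration} is a finite set $\Sigma\subseteq V$ containing the
standard basis. A subset $F\subseteq\Sigma$ is \emph{closed} if
$F=\Sigma\cap\Span F$. In this case, $\Span F$ is good if and only if
$\{x:\ve_x\in F\}\in\cC$.

Let $-1\leq j\leq d-1$, and let $\cZ$ be a finite set of $j$-dimensional
subspaces of $V$ that are not good. Let $\cA_j(\Sigma,\cZ)$ consist of the
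closed subsets of $\Sigma$ whose span either is good, or has dimension at most
$j$ and does not belong to $\cZ$. This family is closed under intersection,
because $\cC$ is, and because a closed proper subset of a closed set has a
span of smaller dimension.

We begin with the linear incidence construction used in~\cite{bukh,RY}.

\begin{lemma}\label{lem:base}
The family $\cA_{d-1}(\Sigma,\varnothing)$ is realizable for every
configuration $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
A generic linear map $\rho:V\to\Q^d$ sends every $d$ independent vectors of
$\Sigma$ to a basis. After scaling, $\rho(\Sigma)\subseteq\Z^d$. Take
$\Omega=\{1,\ldots,Q\}^d$ and
\[
 \Gamma(\omega,\omega')\coloneqq
 \{\vv\in\Sigma:\rho(\vv)\cdot\omega=\rho(\vv)\cdot\omega'\}.
\]
For $\omega\neq\omega'$, this set is closed and its span has dimension at most
$d-1$. The cost of $\bE_{\vv}$ is at most the number of values of
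$\rho(\vv)\cdot\omega$, which is at most a constant times $Q$. Now let $Q$ be
large.
\end{proof}

\begin{lemma}\label{lem:removal}
Let $0\leq j\leq d-1$, and let $Z$ be a $j$-dimensional subspace that is not
good. If $\cA_j(\Sigma,\cZ)$ is realizable for every configuration $\Sigma$,
then so is $\cA_j(\Sigma,\cZ\cup\{Z\})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Fix $\Sigma$ and $\epsilon>0$, and put
$\cA\coloneqq\cA_j(\Sigma,\cZ\cup\{Z\})$. By Lemma~\ref{lem:good}, there is a
good subspace $Y\supseteq Z$. Let $\rho:Y\to Z$ be the projection along a
generic complement of $Z$ in $Y$, so that
\begin{equation}\label{eq:generic}
 \dim\rho(\Span F)=\min\{\dim\Span F,\,j\}\qquad(F\subseteq\Sigma\cap Y).
\end{equation}
Put $\Sigma'\coloneqq\Sigma\cup\rho(\Sigma\cap Y)$, and take a model
$(\Omega,\Gamma)$ of $\cA_j(\Sigma',\cZ)$ with costs at most
$\zeta\coloneqq|\Omega|^{1/d+\epsilon/2}$. Call a pair $(\omega,\omega')$
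\emph{bad} if $\Span\Gamma(\omega,\omega')=Z$, and let $\mathbf B$ be the
$0$--$1$ matrix of bad pairs. Diagonal pairs are not bad. Define
\[
 \Gamma_0(\omega,\omega')\coloneqq\Sigma\cap\Gamma(\omega,\omega'),\qquad
 \Gamma_1(\omega,\omega')\coloneqq
 \{\vv\in\Sigma\cap Y:\rho(\vv)\in\Gamma(\omega,\omega')\}.
\]
These are closed subsets of $\Sigma$, and they have the following properties.
\begin{enumerate}[label=\arabic*)]
\item If $\omega\neq\omega'$ and the pair is not bad, then
$\Gamma_0(\omega,\omega')\in\cA$. Indeed, if $\Span\Gamma(\omega,\omega')$ is
good, then so is $\Span\Gamma_0(\omega,\omega')$. Otherwise the former space
has dimension at most $j$ and is not in $\cZ\cup\{Z\}$, and the latter either
equals it or has dimension less than $j$.
\item The set $\Sigma\cap Y$ and all the sets $\Gamma_1(\omega,\omega')$ belong
to $\cA$. Indeed, the span of $\Sigma\cap Y$ is good. If
$Z\subseteq\Span\Gamma(\omega,\omega')$, then
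$\Gamma_1(\omega,\omega')=\Sigma\cap Y$. Otherwise $\rho$ maps
$\Gamma_1(\omega,\omega')$ into a proper subspace of $Z$, so its span has
dimension less than $j$ by~\eqref{eq:generic}.
\end{enumerate}

We now define a model on $\Omega^k$. Take two words
$(\omega_1,\ldots,\omega_k)$ and $(\omega'_1,\ldots,\omega'_k)$. If none of
the pairs $(\omega_i,\omega'_i)$ is bad, assign to them the set
$\bigcap_i\Gamma_0(\omega_i,\omega'_i)$. If the first bad pair occurs in
position $l$, assign to them the set
\[
 \bigcap_{i<l}\Gamma_0(\omega_i,\omega'_i)\ \cap\ (\Sigma\cap Y)\ \cap\
 \bigcap_{i>l}\Gamma_1(\omega_i,\omega'_i).
\]
Since $\cA$ is closed under intersection, 1) and~2) show that this is a model
of $\cA$.

It remains to compute the matrix of $\vv\in\Sigma$ in this model. At a bad
pair, $\bE_{\vv}$ equals $1$ if $\vv\in Z$ and $0$ otherwise. If $\vv\in Z$,
so that $\rho(\vv)=\vv$, or if $\vv\notin Y$, the matrix is therefore
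$\bE_{\vv}^{\otimes k}$. If $\vv\in Y\setminus Z$, it is
\[
 \bE_{\vv}^{\otimes k}+\sum_{l=1}^k
 \bE_{\vv}^{\otimes(l-1)}\otimes\mathbf B\otimes
 \bE_{\rho(\vv)}^{\otimes(k-l)},
\]
since the first term vanishes if there is a bad position, and the $l$th
summand vanishes unless $l$ is the first bad position. In every case the cost
is at most $(1+k|\Omega|^2)\zeta^k$. For large $k$, this is at most
$|\Omega^k|^{1/d+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $j\geq0$, and suppose that $\cA_j(\Sigma,\varnothing)$ is realizable for
every configuration $\Sigma$. By Lemma~\ref{lem:removal}, so is
$\cA_j(\Sigma,\cZ)$, for every $\Sigma$ and every finite $\cZ$. Given
$\Sigma$, let $\cZ$ consist of all $j$-dimensional spans of subsets of
$\Sigma$ that are not good. Then
$\cA_j(\Sigma,\cZ)=\cA_{j-1}(\Sigma,\varnothing)$. Starting from
Lemma~\ref{lem:base}, we conclude that $\cA_{-1}(\Sigma,\varnothing)$ is
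realizable. When $\Sigma$ is the standard basis, this family is $\cC$.

Fix $\epsilon>0$, and take a model of $\cC$ whose matrices $\bE_x$ $(x\in X)$
have cost at most $\zeta\coloneqq|\Omega|^{1/d+\epsilon}$. For $k\geq1$, put
\[
 \M\coloneqq\sum_{x\in X}\bE_x^{\otimes k}.
\]
Its diagonal entries equal $|X|$. As $\cC$ is closed under intersection, its
other entries are cardinalities of members of $\cC$. Write $\M$ in the
form~\eqref{eq:cost}, with at most $|X|\zeta^k$ terms. For the $i$th term,
create $a_i\bmod q$ points, and place them in a set $A_\omega$ for each word
$\omega\in\Omega_i$. Then
$|A_\omega\cap A_{\omega'}|\equiv\M_{\omega,\omega'}\pmod q$ for all
$\omega,\omega'\in\Omega^k$. The sets $A_\omega$ are thus distinct, and they
form an $L$-system modulo $q$ with $|\Omega|^k$ members on at most
$q|X|\zeta^k$ points. Taking $k$ maximal with $q|X|\zeta^k\leq n$ gives
$m_q(n,L)\geq n^{d/(1+d\epsilon)-o(1)}$. Since $\epsilon$ is arbitrary, the
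proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Among the valuations of the three differences in $L$, the two smallest are
equal. We may therefore write $L=\{l_0,l_1,l_2\}$, where
\begin{equation}\label{eq:labels}
 v(l_1-l_0)=v(l_2-l_1)=u\leq w=v(l_2-l_0)<\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are given by Proposition~\ref{prop:upper}. For the lower
bounds, it suffices to find a structure satisfying the hypotheses of
Proposition~\ref{prop:transfer}. If $d=1$, take $\cC=\{C\}$, where
$C\subseteq X$, $|C|=l_0$ and $|X|\notin L\pmod q$.

Now let $d\geq3$, and put $P\coloneqq p^{\alpha-u}$. Let $\delta$ be a positive
integer congruent to $l_1-l_0$ modulo $q$. The map $z\mapsto l_0+\delta z$ is
an injection $\Z/P\Z\to\Z/q\Z$. It sends $0,1,h$ to $l_0,l_1,l_2$ for some
integer $h\geq2$, and
\[
 v(h)=w-u,\qquad v(h-1)=0.
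\]
It is enough to find a structure $(X,\cC)$ of strength $d-1$ with
\begin{equation}\label{eq:goal}
 |X|\notin\{0,1,h\}\pmod P,\qquad
 |C|\in\{0,1,h\}\pmod P\quad(C\in\cC).
\end{equation}
Indeed, we can then replace every point by $\delta$ copies, and add $l_0$ new
points to $X$ and to every member of $\cC$. This preserves the strength.

Suppose that $d=4$. Then $p$ divides $h$ and $P$ does not. There is a multiple
$\kappa$ of $P/p$ that is not congruent to $0$, $1$ or $h$ modulo $P$. For odd
$p$, one of $\pm P/p$ will do. For $p=2$, we can take $P/2$, because
$w<\alpha-1$. Proposition~\ref{prop:structure} now gives~\eqref{eq:goal}.

Suppose that $d=3$. If $u=w$, then $h(h-1)$ is prime to $p$ and $P>3$; let
$\kappa$ be any residue modulo $P$ other than $0,1,h$. Otherwise $p=2$,
$P\geq4$ and $h\equiv P/2\pmod P$; let $\kappa=1+P/2$. In both cases there are
arbitrarily large integers $N$ with
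\[
 N\equiv1\pmod{h(h-1)},\qquad N\equiv\kappa\pmod P.
\]
By Wilson's theorem~\cite{wilson75}, for every sufficiently large
$N\equiv1\pmod{h(h-1)}$ there is a family of $h$-element subsets of an
$N$-element set $X$ covering every pair exactly once. Together with the
singletons and the empty set, it forms a structure of strength $2$
satisfying~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
For prime $q$, the bound is~\eqref{eq:FW}. For $q=4$, it is trivial if
$|L|\in\{0,4\}$, it follows from~\eqref{eq:BFKS} if $|L|\in\{1,2\}$, and it
follows from Proposition~\ref{prop:upper} if $|L|=3$, since then $w=\alpha-1$.
For every other prime power $q=p^\alpha$, Theorem~\ref{thm:main} gives
$m_q(n,\{0,1,p\})=n^{4+o(1)}$.

Finally, let $q$ have distinct prime factors $p_1$ and $p_2$.
Grolmusz~\cite[Theorems~1.2 and~1.4]{grolmusz} constructed families of
superpolynomial size in which all sets have size divisible by $p_1p_2$, while
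the pairwise intersection sizes lie in three nonzero residue classes modulo
$p_1p_2$. Replacing every point by $q/(p_1p_2)$ copies gives such families
modulo $q$.
\end{proof}

\appendix
\section{The matching upper bounds}\label{sec:upper}

We apply the separating polynomial method of~\cite{BFKS} to three residues.

\begin{prop}\label{prop:upper}
With the notation of Theorem~\ref{thm:main},
\[
 m_q(n,L)\leq\sum_{i=0}^d\binom ni.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that for each integer $k\notin L+q\Z$ there is a polynomial
$R_k\in\Z[z]$ of degree at most $d$ such that
\[
 v(R_k(k))<v(R_k(l))\qquad\text{for all }l\in L+q\Z.
\]
If $A_1,\ldots,A_m$ form an $L$-system modulo $q$, then the matrix with
entries $R_{|A_i|}(|A_i\cap A_j|)/R_{|A_i|}(|A_i|)$ is congruent to the
identity modulo $p$, so it is nonsingular. Each of its rows lists the values
at $\mathbf1_{A_1},\ldots,\mathbf1_{A_m}$ of a multilinear polynomial of degree
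at most $d$ in $n$ variables. This gives the bound, as
in~\cite[Lemma~3.1]{BFKS}.

It remains to find $R_k$. We use the labels in~\eqref{eq:labels} and put
$k_i\coloneqq v(k-l_i)<\alpha$.
\begin{enumerate}[label=\arabic*)]
\item If $k_0<u$, take $R_k=z-l_0$. When $d=1$, the set $L+q\Z$ is a full
residue class modulo $p^u$, so this case covers every $k$. In the remaining
cases, all $k_i$ are at least $u$.
\item If at most one $k_i$ exceeds $u$, take $R_k=(z-l_0)(z-l_1)(z-l_2)$. Its
valuation is less than $\alpha+2u$ at $k$, and at least $\alpha+2u$ on
$L+q\Z$.
\item Otherwise $k_0,k_2>u=k_1$, and hence $u<w$. If $d=4$, take
$R_k=(z-l_0)(z-l_1)^2(z-l_2)$. Since $\min\{k_0,k_2\}\leq w$, its valuation is
less than $\alpha+w+2u$ at $k$, and at least $\alpha+w+2u$ on $L+q\Z$. If
$d=3$, then $p=2$ and $w=\alpha-1$, which forces $k_0<w$. Take
$R_k=(z-l_0)(z-l_1)$. Its valuation is less than $w+u$ at $k$, and at least
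$w+u$ on $L+q\Z$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
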